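\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\sy}[1]{\textup{\textsf{#1}}}
\def\N{\mathbb{N}}\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}
\def\RCAo{\sy{RCA}_0^\omega}\def\ACAo{\sy{ACA}_0^\omega}\def\WKL{\sy{WKL}_0}
\def\QFAC{\sy{QF-AC}^{0,1}}\def\NIN{\sy{NIN}_{\sy{alt}}}
\def\enum{\sy{enum}}\def\cocode{\sy{cocode}_0}\def\BCT{\sy{BCT}}\def\PHP{\sy{PHP}}
\def\Helly{\sy{Helly}}\def\T{\sy{T}}\def\Su{(\sy{S}^2)}\def\Zw{\sy{Z}_2^\omega}\def\ZFC{\sy{ZFC}}
\def\dom{\operatorname{dom}}

\begin{document}
\title{Separating the approximation theorems of higher-order Reverse Mathematics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
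Sanders has shown that many theorems on Bernstein polynomials of discontinuous functions are equivalent either to weak K\"onig's lemma or to one of four `Big' systems: the uncountability of $\R$, the enumeration principle, the Baire category theorem, and the pigeon-hole principle for measure. We determine all propositional relations between these four systems. Over arithmetical comprehension with countable choice and full induction, each of the last three implies the first, and there is no other relation. Given the Suslin functional, exactly one new implication appears: the enumeration principle implies the Baire category theorem. This settles four implications left open by Normann and Sanders. We also show that countable choice can be removed from the equivalences for weak K\"onig's lemma, but not from those for uncountability and enumeration, and we refute a conjecture of Sanders on Helly's selection theorem.
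\end{abstract}
\maketitle

\section{Introduction and preliminaries}
\subsection{Aim and motivation}
Reverse Mathematics (RM) classifies theorems by the axioms needed to prove them. Working in Kohlenbach's higher-order RM \cite{Ko}, Sanders \cite{S} classified theorems on the convergence of the Bernstein polynomials
\[\textstyle
B_n(f,x)=\sum_{k=0}^n f(k/n)\binom nk x^k(1-x)^{n-k}
\]
of a possibly discontinuous $f:[0,1]\to\R$. Some are equivalent to $\WKL$. Others are equivalent to the uncountability of the reals $\NIN$, the enumeration principle $\enum$, the Baire category theorem $\BCT$, or the pigeon-hole principle for measure $\PHP$.

This does not tell us whether the last four classes are different. None of the four principles is provable in $\Zw+\QFAC$, by \cite{NS1}; see also \cite{NS5}. However, models in which $[0,1]$ injects into $\N$ refute all four at once, so they separate none of them. Conservation results give some information over weak systems: $\ACAo+\PHP$ is $\Pi^1_2$-conservative over $\sy{ACA}_0$ by \cite{Kr} and \cite[Theorem 3.1]{S}, whereas $\ACAo+\enum$ proves $\sy{ATR}_0$. Further results of this kind are in \cite{ST}. In the survey \cite[Figure 1]{NS4}, all four arrows in $\enum\rightleftarrows\BCT\rightleftarrows\PHP$ carry a question mark.

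We complete the classification as follows.
\begin{itemize}
\item We find every propositional relation between the four principles and a fifth one, which corresponds to functions of bounded variation (Theorem \ref{main}). Over the base theory, $\enum$, $\BCT$ and $\PHP$ are independent: all eight assignments of truth values to them are consistent with $\NIN$.
\item Given the Suslin functional, the enumeration principle implies $\BCT$ (Theorem \ref{suslin}). No further relation appears, even over $\Zw$.
\item The equivalences for $\WKL$ in \cite[Theorem 2.3]{S} hold without $\QFAC$ (Theorem \ref{wkl}). Those for $\NIN$ and $\enum$ in \cite[Theorems 3.3 and 3.8]{S} fail without it (Theorem \ref{nochoice}).
\item The version of Helly's theorem that is conjectured in \cite{S} not to imply the uncountability of $\R$ is equivalent to $\enum$ (Theorem \ref{helly}).
\end{itemize}
We do not settle whether choice or induction can be dropped from the equivalences for $\PHP$. Sections \ref{sec2} and \ref{sec3} contain the implications, and Section \ref{sec4} the models.

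\subsection{Preliminaries and definitions}
First of all, our conventions are those of \cite{S}. The system $\ACAo$ is $\RCAo+(\exists^2)$. The axiom $\Su$ asserts the existence of the Suslin functional, and $\Zw$ has, for each $k$, a functional $\sy{S}^2_k$ deciding $\Sigma^1_k$-formulas. The axiom $\QFAC$ is countable choice from $\N^\N$ for quantifier-free formulas. Our base theory is
\[
\T:=\ACAo+\QFAC+\text{induction for all formulas}.
\]
It contains the base theories of \cite[Theorems 2.3, 3.3, 3.8, 3.15 and 3.17]{S}.

Secondly, sets of reals are characteristic functions, and open or closed sets come without codes. A set is \emph{finite} if some $N$ bounds the length of all lists of distinct elements of it. It is \emph{height-countable} if it is the union of a sequence of finite sets, and \emph{enumerable} if some sequence of reals includes all its elements. It is \emph{null} if it can be covered by sequences of intervals of arbitrarily small total length. We study the following principles for subsets of $[0,1]$.
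\begin{itemize}
\item $\NIN$: the unit interval is not height-countable.
\item $\enum$: every height-countable set is enumerable.
\item $\enum'$: if $g\in\N^\N$ and each $A_n$ has at most $g(n)$ elements, then $\bigcup_nA_n$ is enumerable (compare \cite{NS4}). The case $g\equiv1$ is $\cocode$ from \cite{NS3}.
\item $\BCT$: a decreasing sequence of dense open sets has non-empty intersection.
\item $\PHP$: the union of an increasing sequence of closed null sets is null.
\end{itemize}

Finally, we put
\[\textstyle
B_f:=\{x\in(0,1): f(x)=\lim_nB_n(f,x)\}.
\]
Unlike \cite{S}, we leave out the endpoints, where $B_n(f,x)=f(x)$ for every $f$ and $n\ge 1$.

\section{Weak K\"onig's lemma without countable choice}\label{sec2}
We use two results from \cite{S}. By \cite[Theorem 2.1]{S}, $\RCAo$ proves that $\WKL$ is equivalent to the uniform convergence of $B_n(f,\cdot)$ to $f$ for all continuous $f$. By \cite[Theorem 2.2]{S}, $\ACAo$ proves
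\begin{equation}\label{mid}\textstyle
\lim_nB_n(f,x)=\frac12\big(f(x+)+f(x-)\big)
\end{equation}
for bounded $f$ and all $x\in(0,1)$ at which both one-sided limits exist. The next theorem is proved in \cite[Theorem 2.3]{S} over $\RCAo+\QFAC$.

\begin{thm}[$\RCAo$]\label{wkl}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\WKL$.
\item[(b)] For regulated $f:[0,1]\to\R$, \eqref{mid} holds for all $x\in(0,1)$, uniformly if $f$ is continuous.
\item[(c)] For locally bounded $f:[0,1]\to\R$, \eqref{mid} holds for all $x\in(0,1)$ at which both one-sided limits exist, uniformly if $f$ is continuous.
\end{enumerate}
\end{thm}
\begin{proof}
Regulated functions are locally bounded, so (c)$\to$(b), and (b)$\to$(a) follows from the first quoted result. Assume (a). That result also gives (c) for continuous $f$. If $f$ is discontinuous, we have $(\exists^2)$ by \cite[\S3]{Ko}.

We claim that a locally bounded $f$ is bounded on $\Q\cap[0,1]$. If not, let $q_n$ be the first rational with $|f(q_n)|>n$. Then $f$ is not locally bounded at the limit of a convergent subsequence of $(q_n)$. So we may truncate $f$ at a bound for its values on the rationals. This changes neither its Bernstein polynomials nor its one-sided limits at $x$, and the second quoted result applies.
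\end{proof}

Redefining $f$ to be $L$ on the irrationals, we also obtain the following in $\ACAo$.
\begin{itemize}
\item[$(*)$] If $f$ is bounded on the rationals, $x\in(0,1)$, and $f(q)\to L$ as $q\to x$ through rationals $q\ne x$, then $B_n(f,x)\to L$.
\end{itemize}

\section{Implications among the Big systems}\label{sec3}
\subsection{Introduction}
In $\T$, a finite set can be listed, by induction. It is therefore closed, nowhere dense and null. Hence $\T$ proves
\begin{equation}\label{triv}
\enum\to\enum',\quad \enum\to\NIN,\quad \BCT\to\NIN,\quad \PHP\to\NIN.
\end{equation}
Our main theorem says that this list is complete, and describes how it changes over stronger systems.

\begin{thm}\label{main}
Let $\varphi$ be a propositional combination of $\NIN$, $\enum'$, $\enum$, $\BCT$ and $\PHP$.
\begin{enumerate}
\item[(a)] $\T$ proves $\varphi$ if and only if $\varphi$ is a propositional consequence of \eqref{triv}. The same holds for $\T$ plus all true sentences of second-order arithmetic.
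\item[(b)] $\T+\Su$ proves $\varphi$ if and only if $\varphi$ is a propositional consequence of \eqref{triv} and $\enum'\to\BCT$. The same holds for $\T+\Zw$.
\end{enumerate}
\end{thm}
Our metatheory is $\ZFC$. For $\Zw$, we construct a model in $\ZFC$ for each finite fragment separately, so the last sentence of (b) is relative to the consistency of $\ZFC$. The proof is completed in Section \ref{end}.

\subsection{Approximation theorems}
The next proposition turns Theorem \ref{main} into a complete comparison of five approximation theorems. It is essentially contained in \cite[\S3]{S}. We include a proof because the reversals for (d) and (e) given there need an additional argument at the rationals. The bound in (d) is necessary: the upper semi-continuous function with $f(0)=0$ and $f(x)=-2^{1/x^2}$ elsewhere has $B_f=\emptyset$.

\begin{prop}[$\T$]\label{approx}
The principles $\NIN$, $\enum'$, $\enum$, $\BCT$ and $\PHP$ are equivalent to \textup{(a)--(e)}, in this order.
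\begin{enumerate}
\item[(a)] If $f$ is regulated, then $B_f\neq\emptyset$.
\item[(b)] If $f$ has bounded variation, then $(0,1)\setminus B_f$ is enumerable.
\item[(c)] If $f$ is regulated, then $(0,1)\setminus B_f$ is enumerable.
\item[(d)] If $f:[0,1]\to[0,1]$ is upper semi-continuous, then $B_f\ne\emptyset$.
\item[(e)] If $f$ is Riemann integrable and has an oscillation function, then $(0,1)\setminus B_f$ is null.
\end{enumerate}
\end{prop}
\begin{proof}
In all five cases $f$ is bounded on the rationals, so by $(*)$ its continuity points in $(0,1)$ belong to $B_f$.

First of all, let $f$ be regulated. The set of $x$ at which $f(x)$ differs from a one-sided limit by more than $2^{-k}$ is finite, as shown in the proof of \cite[Theorem 3.3]{S}. If $f$ has variation at most $V$, this set has at most $2^kV$ elements. This derives (a)--(c) from the respective principles. Conversely, let $(A_n)$ be a sequence of finite sets. Put $f(x)=a_n$ for the least $n$ with $x\in A_n$, and $f(x)=0$ if there is none. Here $a_n=2^{-n}$, or $a_n=2^{-n}/(g(n)+1)$ if size bounds $g$ are given. All limits of $f$ are $0$, and in the second case $f$ has bounded variation. By $(*)$, $(0,1)\setminus B_f=(0,1)\cap\bigcup_nA_n$, which gives the three reversals.

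Secondly, let $f$ be as in (d). For rational $c$, the set $F_c=\{x:f(x)\ge c\}$ is closed. An interval lies in $F_c$ as soon as its rational points do, so the boundary $\partial F_c$ exists by $(\exists^2)$. It is closed and nowhere dense. Now $\BCT$ gives $x\in(0,1)$ outside every $\partial F_c$, and $f$ is continuous at $x$.

Conversely, let $(X_n)$ be an increasing sequence of closed nowhere dense sets covering $[0,1]$, and let $h(x)$ be the least $n$ with $x\in X_n$. Let $q_i$ be the first rational outside $X_i$ in the $i$-th rational subinterval of $(0,1)$. The set $Q=\{q_i:i\in\N\}$ is dense and meets each $X_n$ in a finite set. Cantor's back-and-forth argument gives an increasing homeomorphism $\psi$ of $[0,1]$ that maps $\Q\cap(0,1)$ onto $Q$. Then $f=2^{-h\circ\psi}$ is upper semi-continuous and positive, and for each $n$ only finitely many rationals have $f(q)\ge2^{-n}$. By $(*)$, $B_f=\emptyset$.

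Finally, let $f$ be as in (e). The closed sets $\{x:\sy{osc}_f(x)\ge2^{-k}\}$ are null by \cite[Theorem 3.14]{S}, so $\PHP$ implies (e). Conversely, let $(X_n)$ be an increasing sequence of closed null sets. Put $f(x)=2^{-n}$ for the least $n$ with $x\in X_n$, and $f(x)=0$ if there is none. As in the proof of \cite[Theorem 3.15]{S}, $f$ is Riemann integrable and is its own oscillation function. Let $Y_n\subseteq X_n$ be the closure of $X_n\cap\Q$. The $Y_n$ are uniformly coded closed null sets, so small finite covers for them can be found arithmetically, and $\bigcup_nY_n$ is null. For $x\in(0,1)\setminus\bigcup_nY_n$ we have $B_n(f,x)\to0$ by $(*)$. Hence $\bigcup_nX_n$ is contained in the null set $\{0,1\}\cup\bigcup_nY_n\cup((0,1)\setminus B_f)$.
\end{proof}

\subsection{Enumeration and the Baire category theorem}
It is known that a witness for $\BCT$ can be found by a non-monotone inductive definition \cite{NS2,N}. The point of the next proof is that the initial segments of such an induction form a countable set. Their comparison is Zermelo's argument \cite{Z}.

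\begin{thm}[$\RCAo+\Su$]\label{suslin}
The principle $\cocode$ implies $\BCT$.
\end{thm}
\begin{proof}
Recall that $\Su$ implies $(\exists^2)$. Suppose that the dense open sets $O_n$ have empty intersection. List the rational open subintervals of $(0,1)$ as $(I_j)$. Call a pair $(n,j)$ \emph{true} if $I_j\not\subseteq O_n$.

Given a set $c$ of pairs, let $j_n$ be the least $j$ such that $(n,j)\notin c$, $|I_j|<2^{-n}$, and the closure of $I_j$ lies in $I_{j_{n-1}}$ (in $(0,1)$ if $n=0$). Call $c$ \emph{admissible} if all these searches succeed; this is an arithmetical property. In that case, let $x$ be the point in all $I_{j_n}$, let $n$ be least with $x\notin O_n$, and put $\Gamma(c)=(n,j_n)$. Thus $\Gamma(c)$ is true and $\Gamma(c)\notin c$. Moreover, every set of true pairs is admissible, because every interval has arbitrarily short rational subintervals inside $O_n$.

A \emph{chain} is a well-ordering $\preceq$ of a set of pairs such that, for each $w$ in its field, $\{v:v\prec w\}$ is admissible and is sent to $w$ by $\Gamma$. By $\Su$, the chains form a set, which we identify with a subset of the ternary Cantor set.

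Of any two chains, one is an initial segment of the other. Otherwise their largest common initial segment $c$ would be followed by $\Gamma(c)$ in both. So a chain with a last element is determined by that element, and by $\cocode$ these chains can be enumerated. Their union is again a chain, with field $c^*$, say. All members of $c^*$ are values of $\Gamma$ and hence true, so $c^*$ is admissible. Appending $\Gamma(c^*)\notin c^*$ gives a chain with last element $\Gamma(c^*)$. Thus $\Gamma(c^*)\in c^*$, a contradiction.
\end{proof}

\subsection{Helly's selection theorem}
Write $V(f)$ for the variation of $f$ on $[0,1]$. The statement $\Helly$ from \cite[Principle 3.7]{S} concerns functions $f_i:[0,1]\to[0,1]$ of bounded variation whose pointwise limit exists and has unbounded variation. It provides an unbounded $g\in\N^\N$ with $g(i)\le V(f_i)\le g(i)+1$ for all $i$. After \cite[Theorem 3.10]{S}, it is conjectured that $\Helly$ does not rule out an injection from $[0,1]$ to $\N$.

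\begin{thm}[$\ACAo$]\label{helly}
$\Helly$ implies $\cocode$, and hence that there is no injection from $[0,1]$ to $\N$. Assuming $\QFAC$, $\Helly$ is equivalent to $\enum$.
\end{thm}
\begin{proof}
Let $(E_i)$ be a sequence of finite subsets of $[0,1]$. Let $E_i'$ be the image of $E_i$ under the increasing affine map of $[0,1]$ onto $[2^{-2i-3},2^{-2i-2}]$. Let $f_i$ be the indicator function of $E'_i$ together with the first $i$ rationals in $(\frac12,1)$. The $f_i$ have bounded variation and converge pointwise to the indicator function of $\Q\cap(\frac12,1)$. We have $V(f_i)=2i$ if $E_i=\emptyset$, and $V(f_i)\ge2i+2$ otherwise. So for $g$ as in $\Helly$, $E_i\ne\emptyset$ if and only if $g(i)>2i$.

Apply this to the sets $A_n\cap I$, where the $A_n$ are finite and $I$ ranges over the rational intervals. If each $A_n$ has at most one element, we can now define that element arithmetically, which gives $\cocode$. In general, $\QFAC$ chooses a point from each non-empty $A_n\cap I$. This enumerates $\bigcup_nA_n$, since a finite set has no accumulation point. The implication $\enum\to\Helly$ is part of \cite[Theorem 3.8]{S}.
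\end{proof}

The hypothesis $\Helly$ also cannot be dropped from \cite[Theorem 3.10]{S}, which equates $\NIN$ with $B_f\ne\emptyset$ for all $f$ of bounded variation. Indeed, $\enum'+\neg\NIN$ is consistent with $\T$ by Theorem \ref{main}.

\section{Non-implications among the Big systems}\label{sec4}
\subsection{Introduction}
We start from a countable transitive set $W$ and a class $\mathcal G$ of maps defined in $W$. We then add one third-order object, an oracle, without adding reals. There are two settings.

In \emph{Setting I}, $W$ is a countable elementary submodel of $H(\omega_1)$, and $\mathcal G$ consists of the Borel maps coded in $W$.

In \emph{Setting II}, we fix $k\ge2$ and a countable transitive model of a sufficiently large finite fragment of $\ZFC+V{=}L$. We let $W$ be its extension by the L\'evy collapse $\mathrm{Col}(\omega,{<}\mathrm{Ord})$, and $\mathcal G$ the class of boldface $\Delta^1_k$ maps of $W$. Then $W$ satisfies any prescribed finite part of $\ZFC$ without power set, including collection and dependent choice. Solovay's analysis \cite{So} applies to this class version of his model \cite{DKM}, and gives the following in $W$.
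\begin{enumerate}
\item[(S1)] The maps in $\mathcal G$ are Lebesgue measurable.
\item[(S2)] For a real $r$ and an ordinal $\lambda$, $L[r]$ has only countably many subsets of $\lambda$. Every real lies in some $L[r][g]$ with $g$ generic over $L[r]$ for some $\mathrm{Col}(\omega,\lambda)$. For each formula $\theta$ there is a formula $\theta^*$ such that, for all such $g$ and all $a\in L[r][g]$, $\theta(a)$ holds in $W$ if and only if $\theta^*(a)$ holds in $L[r][g]$.
\end{enumerate}
For fixed $k$, the arguments below use only finitely many axioms and formulas.

In both settings, $\mathcal G$ contains the Borel maps. It is closed under composition, pairing, and coordinatewise application to sequences. From now on, reals, sequences and codes for Borel sets are taken from $W$. We put $M=\N^\N\cap W$.

\subsection{Models from oracles}
An \emph{oracle} is a map $H:[0,1]\cap W\to M$ such that $(H(y_i))_i\in W$ whenever $(y_i)_i\in W$. It need not be definable in $W$.

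A \emph{program} is a finite sequence $\pi=(G_0,\dots,G_d)$ from $\mathcal G$. Its \emph{run} on $x\in M$ starts with $u_0=x$. In round $i<d$, it \emph{queries} the sequence $G_i(u_i)$ of points of $[0,1]$, and $u_{i+1}$ codes $u_i$ together with the values of $H$ at these points. The output is $\pi^H(x)=G_d(u_d)$. Inputs from $[0,1]$ are passed through a fixed Borel choice of Cauchy sequences.

Let $\mathcal C$ be the set of all maps $\pi^H:M\to M$. Running programs one after another, or side by side, shows that $\mathcal C$ is closed under composition, pairing, and coordinatewise application. We extend $\mathcal C$ to all finite types by the construction used for quasi-Borel spaces in \cite{HKSY}.

\begin{lem}\label{types}
There is an $\omega$-model $\mathfrak M_H$ of $\ACAo$ whose objects of type $1$ form $M$ and whose objects of type $1\to1$ form $\mathcal C$. It satisfies full induction. In Setting I it satisfies all true second-order sentences, and in Setting II it contains $\sy{S}^2_j$ for all $j<k$.
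\end{lem}
\begin{proof}
We define sets $M_\sigma$, and sets $P_\sigma$ of maps $M\to M_\sigma$, called \emph{plots}. Put $M_0=\N$ and $P_0=\{x\mapsto\Phi(x)(0):\Phi\in\mathcal C\}$. Let $M_{\sigma\to\tau}$ consist of all $F:M_\sigma\to M_\tau$ such that $F\circ\alpha\in P_\tau$ for all $\alpha\in P_\sigma$. Let $P_{\sigma\to\tau}$ consist of all $\beta:M\to M_{\sigma\to\tau}$ such that $x\mapsto\beta(\Phi(x))(\alpha(x))$ is in $P_\tau$ for all $\Phi\in\mathcal C$ and $\alpha\in P_\sigma$.

By induction on types, constant maps are plots, and plots are closed under precomposition with $\mathcal C$. By induction on terms, every typed $\lambda$-term has a value, and substituting plots for its free variables gives a plot. For application one takes $\Phi$ to be the identity, and for abstraction one uses the two facts just noted. Hence the combinators exist. Extensionality holds because all objects of higher type are functions.

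Coordinatewise application gives $M_1=M$ and $P_1=\mathcal C$, and hence $M_{1\to1}=\mathcal C$. So all functionals in $\mathcal G$ are present. These include the arithmetical operations, the recursor $\mathbf R_0$, $\exists^2$, and in Setting II the $\sy S^2_j$ for $j<k$. For $\sy{QF-AC}^{1,0}$, note that a quantifier-free $\theta(x,n)$ with arbitrary parameters is decided by a map in $\mathcal C$. We evaluate this map at all $n$ simultaneously and take the least witness, which is a Borel operation. The remaining claims hold because $M_0=\N$ and $M_1=M$.
\end{proof}

\subsection{Generic oracles}
Our oracles describe generic sequences of compact subsets of $[0,1]$, called \emph{fibres}. There are five \emph{sorts} of fibre, each designed to refute one principle. The empty set is permitted as a fibre of every sort.
\begin{center}
\begin{tabular}{c|l|l|c|l}
sort & permitted fibres & small sets & covering & refutes\\\hline
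1 & nowhere dense & meagre $F_\sigma$ & yes & $\BCT$\\
2 & null & countable & no & $\PHP$\\
3 & finite & meagre $F_\sigma$ & no & $\enum$\\
4 & at most one point & meagre $F_\sigma$ & no & $\enum'$\\
5 & finite & countable & yes & $\NIN$
\end{tabular}
\end{center}
Fix $\Lambda\subseteq\{1,\dots,5\}$. An \emph{index of sort $s$} is a pair $m=(s,i)\in\Lambda\times\N$.

\begin{defi}
A \emph{condition} $p$ consists of the following data, coded in $W$.
\begin{itemize}
\item A set $D^p$ of indices that omits infinitely many indices of each sort. The omitted indices are called \emph{free}.
\item A permitted fibre $K^p_m$ for each $m\in D^p$.
\item A small set $N^p_s$ for each $s\in\Lambda$. If $s$ is covering, $N^p_s$ must be the union of the fibres of sort $s$.
\end{itemize}
We write $q\le p$ if $q$ retains the fibres of $p$ and, for each $s$, $N^q_s\supseteq N^p_s$ and all new fibres of sort $s$ are disjoint from $N^p_s$.
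\end{defi}

Put $H_p(y)=\{m\in D^p:y\in K^p_m\}$. We say that $p$ \emph{seals} $y$ if $y\in N^p_s$ for all $s\in\Lambda$. In that case $H_q(y)=H_p(y)$ for all $q\le p$. Any countable set $C$ can be sealed by an extension of $p$. To this end, add $C$ to each $N^p_s$ and, for covering $s$, add the points of $C\setminus N^p_s$ as singleton fibres, leaving infinitely many indices free.

We say that $p$ \emph{decides} $\pi(x)=v$ if the run of $\pi$ on $x$ with oracle $H_p$ outputs $v$ and queries only points sealed by $p$. By sealing one round at a time, we can extend any condition to decide $\pi$ on countably many given inputs.

Let $G$ be a filter meeting all dense classes of conditions that are definable in $W$ with parameters. Every index $m$ receives a fibre $K_m$ from $G$. Put $H(y)=\{m:y\in K_m\}$. Then $H$ agrees with $H_p$ on the points sealed by $p\in G$, so $H$ is an oracle. Moreover, $\pi^H(x)=v$ if and only if some $p\in G$ decides $\pi(x)=v$. Write $\mathfrak M_\Lambda$ for $\mathfrak M_H$.

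The next proof is a fusion argument in the style of Silver forcing. It rests on the fact that deleting an empty fibre changes neither $H_p$ nor the sealed points.

\begin{lem}\label{ac}
The model $\mathfrak M_\Lambda$ satisfies $\QFAC$, and hence $\T$.
\end{lem}
\begin{proof}
Let $\pi$ be a program. It suffices to show that every $p_0$ has an extension $q$ of one of the following two kinds.
\begin{itemize}
\item For some $n$, no extension of $q$ decides $\pi(n,x)=0$ for any $x$.
\item For some sequence $(x_n)$, $q$ decides $\pi(n,x_n)=0$ for all $n$.
\end{itemize}
Suppose there is none of the first kind. Working in $W$, we build $p_{n+1}\le p_n$ in two steps. First give an empty fibre to one free index of each sort, and call these indices \emph{reserved}. Then extend further to decide $\pi(n,x_n)=0$ for some $x_n$.

Let $q$ be the union of the $p_n$, with the reserved indices deleted. Infinitely many indices of each sort are free in $q$, so $q$ is a condition and $q\le p_0$. It seals each point sealed by $p_n$, and $H_q$ agrees there with $H_{p_n}$. So $q$ is of the second kind.
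\end{proof}

\begin{lem}\label{fail}
Each sort in $\Lambda$ refutes, in $\mathfrak M_\Lambda$, the principle listed for it in the table.
\end{lem}
\begin{proof}
The sequence of the sets $K_m\cap W$ belongs to the model, and each of them is there a closed set of the permitted kind. Since every point is sealed by some member of $G$, the fibres of a covering sort cover the unit interval. This deals with sorts 1 and 5.

For a non-covering sort $s$, we may add to any $p$ a new fibre $\{y\}$ with $y\notin N^p_s$. If $s=2$, we can choose $y$ outside a given open set of measure less than $1$. So the union of the fibres of sort 2 is not null in the model. If $s\in\{3,4\}$, we can choose $y$ outside a given sequence. So the union of the fibres of sort $s$ is not enumerable in the model.
\end{proof}

\subsection{Measure and category}
We now show that the other principles survive.

\begin{lem}\label{bct}
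If $\Lambda$ has no covering sort, then $\mathfrak M_\Lambda$ satisfies $\BCT$.
\end{lem}
\begin{proof}
Let $\pi$ have outputs in $\N$, and let $p$ be a condition. By the Baire category theorem in $W$, the function $\pi^{H_p}$ takes some value $n$ on a countable set $C$ that is dense in some interval. Add the queries of the runs on $C$ to every $N^p_s$. No fibres are added, so the resulting condition decides $\pi(x)=n$ for all $x\in C$.

By genericity, every function $[0,1]\to\N$ in the model is constant on a somewhere dense set. If $(O_n)$ were a counterexample to $\BCT$, the function sending $x$ to the least $n$ with $x\notin O_n$ would contradict this.
\end{proof}

\begin{lem}\label{php}
If $5\notin\Lambda$, then $\mathfrak M_\Lambda$ satisfies $\NIN$. If also $2\notin\Lambda$, then it satisfies $\PHP$.
\end{lem}
\begin{proof}
Let $\pi$ have outputs in $\N$. We claim that the conditions $q$ with the following property are dense: for all $x\in[0,1]$ outside a null set $Z$, every query of the run on $x$ with oracle $H_q$ lies in $N^q_s$ for all $s\in\Lambda\setminus\{2\}$.

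Suppose that $q$ achieves this for the rounds before round $i$. Since $H_q$ is Borel, the queries $y_l(x)$ of round $i$ are Lebesgue measurable functions of $x$. Let $\mu$ be the sum over $l$ of $2^{-l}$ times the image of Lebesgue measure under $y_l$. A countable dense set of non-atoms of $\mu$ lies in a $\mu$-null $G_\delta$ set. Hence $\mu$ is carried by a meagre $F_\sigma$ set $E$.

Add $E$ to $N^q_3$ and $N^q_4$, where these sorts are present. If $1\in\Lambda$, choose countably many compact subsets of $E\setminus N^q_1$ that exhaust its $\mu$-measure. They are nowhere dense, and we add them as fibres of sort 1. The new fibres avoid the old $N^q_1$, so the earlier rounds are unchanged for almost all $x$. This takes care of round $i$, and the claim follows.

Let $q$ be as in the claim. The function $\pi^{H_q}$ is constant on some countably infinite set disjoint from $Z$. If $2\in\Lambda$, add the queries of these runs to $N^q_2$. The resulting condition decides all these runs. By genericity, every function $[0,1]\to\N$ in the model is constant on an infinite set, which gives $\NIN$.

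Finally, suppose $2\notin\Lambda$ and let $(X_n)$ be a sequence of null sets in the model. Let $\pi^H(x)$ be $n+1$ for the least $n$ with $x\in X_n$, and $0$ if there is none. Take $q\in G$ as in the claim. Then $\pi^H$ and $\pi^{H_q}$ agree outside $Z$. The set $X'_n=\{x:\pi^{H_q}(x)=n+1\}$ is contained in $X_n\cup Z$, and the covers of $X_n$ belong to $W$. So each $X'_n$ is null in $W$, and hence so is $Z\cup\bigcup_nX'_n$. This set contains $\bigcup_nX_n$, and its covers belong to the model.
\end{proof}

\subsection{The enumeration principle}
The idea is that a run on a sufficiently new input has many copies that can be realised simultaneously. This use of mutual genericity is close in spirit to balanced forcing \cite{LZ}.

For a real $r$, let $R(r)$ be the countable set of points of $[0,1]$ that are $\Delta^1_1(r)$ in Setting I, and that lie in $L[r]$ in Setting II. In Setting I we need the following standard facts; see \cite[Chapter 4]{Mo} and \cite{Ga}.
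\begin{enumerate}
\item[(D1)] There are a $\Pi^1_1(r)$ set $J\subseteq\N$ and a bijection $d:J\to R(r)$ such that $(\forall j\in J)\,\theta(j,d(j),w)$ is $\Sigma^1_1(r)$ whenever $\theta$ is $\Delta^1_1(r)$. In particular, `$x\notin R(r)$' is $\Sigma^1_1(r)$.
\item[(D2)] Every $\Pi^1_1(r)$ relation on $\N$ has a $\Pi^1_1(r)$ uniformisation.
\item[(D3)] Every non-empty $\Sigma^1_1(r)$ set has a non-empty $\Sigma^1_1(r)$ subset $\Omega$ whose $\Sigma^1_1(r)$ subsets form a basis for a Polish topology, the Gandy--Harrington topology.
\end{enumerate}
Let $\mathcal K$ be the space of compact subsets of $[0,1]$, with $\emptyset$ as an isolated point.

\begin{lem}[in $W$]\label{orth}
Let $S$ be a non-empty subset of a recursively presented Polish space, and let $y_i:S\to[0,1]$ and $L_j:S\to\mathcal K$ for $i,j\in\N$. In Setting I, assume that $S$ is $\Sigma^1_1(r)$ and that the maps are restrictions of $\Delta^1_1(r)$ maps. In Setting II, assume that $S$, $(y_i)$ and $(L_j)$ are definable from $r$. Suppose that $y_0$ takes no value in $R(r)$.

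Then there is a Cantor set $P\subseteq S$ on which $y_0$ is injective and such that, for distinct $w,w'\in P$ and all $i,j$,
\begin{equation}\label{o}
y_i(w)\in L_j(w')\ \to\ L_j(w')\cap R(r)\ne\emptyset.
\end{equation}
\end{lem}
\begin{proof}
Add the map $w\mapsto\{y_0(w)\}$ to the $L_j$. Injectivity of $y_0$ is then an instance of \eqref{o}. We first find a non-empty Polish space $\Omega$ and a continuous $e:\Omega\to S$ such that all $y_i\circ e$ and $L_j\circ e$ are continuous and the following holds.
\begin{itemize}
\item[$(\dagger)$] For each $j$ and each non-empty basic open $B\subseteq\Omega$, the set $K=\bigcap_{\xi\in B}L_j(e(\xi))$ is empty or meets $R(r)$.
\end{itemize}

In Setting I, take $\Omega\subseteq S$ from (D3) and let $e$ be the inclusion. By compactness, a closed dyadic interval meets $K$ if and only if it meets $L_j(w_1)\cap\dots\cap L_j(w_l)$ for all finite lists $w_1,\dots,w_l$ from $B$. This is a $\Pi^1_1(r)$ property of the interval, and each interval with the property has a half with the property. If $K\ne\emptyset$, then (D2) gives a nested sequence of such intervals, each a half of the previous one, whose graph is $\Pi^1_1(r)$. Being total, this sequence is $\Delta^1_1(r)$. Its limit lies in $K\cap R(r)$.

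In Setting II, pick $w\in S$. By (S2), the tuple $(w,(y_i(w))_i,(L_j(w))_j)$ is the value of a $\mathrm{Col}(\omega,\lambda)$-name in $L[r]$ under some generic. By the last part of (S2), there is a collapse condition $b_0$ such that every generic through $b_0$ evaluates this name to the corresponding tuple of some member of $S$. Let $\Omega$ be the space of these generics, and let $e$ be evaluation of the first coordinate. Since $L[r]$ has only countably many dense subsets of the collapse, $\Omega$ is a $G_\delta$ subset of $\lambda^\omega$ and hence Polish. Evaluation of names is continuous. Let $B$ be given by $b\le b_0$. The complement of $K$ is the union of those rational open intervals that some $b'\le b$ forces to be disjoint from the name for $L_j$. So $K$ has a code in $L[r]$. If $K\ne\emptyset$, its least element lies in $R(r)$.

Now fix $i,j$ and non-empty basic open sets $B,B'$. If $y_i(e(\xi))\notin L_j(e(\xi'))$ for some $(\xi,\xi')\in B\times B'$, then this remains so on a neighbourhood of $(\xi,\xi')$. Otherwise $\bigcap_{\xi'\in B'}L_j(e(\xi'))$ is non-empty, and by $(\dagger)$ the conclusion of \eqref{o} holds throughout $B\times B'$. In either case, \eqref{o} holds on a non-empty open subset of $B\times B'$.

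The pairs satisfying all instances of \eqref{o} are therefore comeagre in $\Omega^2$. They avoid the diagonal, so $\Omega$ has no isolated points. Mycielski's theorem \cite[19.1]{Ke} gives a Cantor set in $\Omega$ all of whose pairs of distinct points satisfy all instances. The map $e$ is injective on this set, and we let $P$ be its image.
\end{proof}

\begin{lem}\label{enum}
Suppose $4\notin\Lambda$. In Setting II, suppose also that $\Lambda$ has no covering sort. Then $\mathfrak M_\Lambda$ satisfies $\enum'$. If moreover $\Lambda\subseteq\{1,2\}$, then it satisfies $\enum$.
\end{lem}
\begin{proof}
Let $\pi$ have outputs in $\N$, and let $g\in M$. We show that every $p_0$ has an extension of one of the following two kinds.
\begin{enumerate}
\item[$(\alpha)$] For some countable $C$, no further extension decides $\pi(x)=n$ with $n\ge1$ and $x\in[0,1]\setminus C$.
\item[$(\beta)$] For some $n\ge1$, it decides $\pi(x)=n$ for more than $g(n)$ points $x$, and for infinitely many if $\Lambda\subseteq\{1,2\}$.
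\end{enumerate}
This suffices. Given finite sets $(A_n)_{n\ge1}$ in the model, with size bounds $g$ in the case of $\enum'$, let $\pi^H(x)$ be the least $n$ with $x\in A_n$, and $0$ if there is none. Then $G$ contains no condition of kind $(\beta)$. So it contains one of kind $(\alpha)$, and $\bigcup_nA_n\subseteq C$.

\smallskip
First of all, we seal a countable set. Let $F$ be a set of free indices of $p_0$ that contains infinitely many, and omits infinitely many, free indices of each sort. Obtain $p\le p_0$ by giving empty fibres to the indices in $F$. Let $r$ code $p$ and $\pi$, and put $R=R(r)$. Define $q\le p$ by $N^q_s=N^p_s\cup R$, adding fibres only for the covering sorts.

Covering sorts occur only in Setting I, and there we use (D1). For covering $s$, let $\iota_s(j)$ be the $2j$-th free index of sort $s$ in $p$. If $j\in J$ and $d(j)\notin N^p_s$, we \emph{assign} $\iota_s(j)$ to $d(j)$ and give it the fibre $\{d(j)\}$.

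\smallskip
Secondly, we describe the possible runs. For $n\ge1$, let $S_n$ consist of all pairs $(x,L)$, with $x\in[0,1]\setminus R$ and $L=(L_m)_{m\in\Lambda\times\N}$ a family of permitted fibres, that satisfy the following.
\begin{enumerate}
\item[(i)] $L_m=K^q_m$ for $m\in D^q$, and $L_m\cap N^q_s=\emptyset$ for all other $m$ of sort $s$.
\item[(ii)] The run of $\pi$ on $x$ with oracle $y\mapsto\{m:y\in L_m\}$ outputs $n$. For each covering $s$, each of its queries lies in some $L_m$ of sort $s$.
\end{enumerate}
An extension of $q$ that decides $\pi(x)=n$ with $x\notin R$ yields a member of $S_n$, by filling its free indices with empty fibres. So if all $S_n$ are empty, $q$ is of kind $(\alpha)$ with $C=R$. Assume from now on that $S_n\neq\emptyset$.

In Setting II, $S_n$ is definable from $r$. We check that it is $\Sigma^1_1(r)$ in Setting I. Being a permitted fibre is arithmetical, and (ii) is $\Delta^1_1(r)$. Item (i) is equivalent to the conjunction of two statements. The first is (i) with $p$ in place of $q$. This is arithmetical in $r$, because $L_m$ is compact and $N^p_s$ is $F_\sigma$. The second says that for all $j\in J$ and all $m\notin D^p$,
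\[
L_m=\{d(j)\}\ \text{ if $m$ is assigned to $d(j)$},\qquad d(j)\notin L_m\ \text{ otherwise}.
\]
This is $\Sigma^1_1(r)$ by (D1), as is the requirement $x\notin R$.

Apply Lemma \ref{orth} to $S_n$, with $y_0=x$, with the queries of the run as the other $y_i$, and with the maps $L_m$. For $m\notin D^q$, the fibre $L_m$ misses $R$. So we obtain a Cantor set $P\subseteq S_n$, on which $x$ is injective, such that for distinct $w,w'\in P$,
\begin{equation}\label{sep}
\text{no query of $w$ lies in $L_m(w')$ for any $m\notin D^q$.}
\end{equation}

\smallskip
Finally, we merge runs. If $\Lambda\subseteq\{1,2\}$, let $P_0\subseteq P$ be a convergent sequence of distinct points together with its limit. Otherwise let $P_0\subseteq P$ have $g(n)+1$ elements. Put $L^*_m=\bigcup_{w\in P_0}L_m(w)$. This set is compact, since $P_0$ is compact and $L_m$ is a coordinate map. It is also permitted. For finite $P_0$ this holds because $4\notin\Lambda$. For infinite $P_0$ it holds because a compact set that is a countable union of null, or of nowhere dense, sets is again null, or nowhere dense.

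Let $q'$ have the fibres $L^*_m$ for all $m\notin F$. For covering $s$, let $N^{q'}_s$ be the union of the fibres of sort $s$. For the other sorts, let $N^{q'}_s$ be $N^q_s$ together with all queries of members of $P_0$. The indices in $F$ are free, so $q'$ is a condition, and $q'\le p_0$ by (i).

By (ii), $q'$ seals every query $y$ of every $w\in P_0$. By (i) and \eqref{sep}, and because the fibres indexed by $F$ were empty, $H_{q'}(y)=\{m:y\in L_m(w)\}$. Thus $q'$ decides $\pi(x(w))=n$ for all $w\in P_0$, and it is of kind $(\beta)$.
\end{proof}

\begin{rem}
By Theorem \ref{suslin}, covering sorts must be excluded in Setting II. In the proof, they require a map $d$ as in (D1), which is definable from $r$ and has range $R(r)$. The reals of $L[r]$ admit no such enumeration in $W$.
\end{rem}

\subsection{Proof of the main theorem}\label{end}
\begin{proof}[Proof of Theorem \ref{main}]
The `if' directions follow from \eqref{triv} and Theorem \ref{suslin}. For the converses, we realise every admissible assignment of truth values in some $\mathfrak M_\Lambda$. These are models of $\T$ by Lemmas \ref{types} and \ref{ac}, and their truth values are given by \eqref{triv} and Lemmas \ref{fail}--\ref{php} and \ref{enum}.

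For (a), work in Setting I. Twelve assignments satisfy \eqref{triv} and make $\NIN$ true. For these, take $\Lambda=\Lambda_0\cup\Lambda_1$, where $\Lambda_0\subseteq\{1,2\}$ and $\Lambda_1$ is $\emptyset$, $\{3\}$ or $\{4\}$. Then $\NIN$ holds, $\BCT$ holds if and only if $1\notin\Lambda$, and $\PHP$ holds if and only if $2\notin\Lambda$. The three choices of $\Lambda_1$ give $\enum$, $\enum'\wedge\neg\enum$, and $\neg\enum'$, respectively.

If $\NIN$ is false, then so are $\enum$, $\BCT$ and $\PHP$, which leaves two assignments. We have $\enum'$ for $\Lambda=\{5\}$, and $\neg\enum'$ for $\Lambda=\{4,5\}$.

For (b), work in Setting II. Nine of these fourteen assignments satisfy $\enum'\to\BCT$. The six that make $\BCT$ true are realised as above, with $\Lambda_0\subseteq\{2\}$. The other three are realised by $\{1,4\}$, $\{1,2,4\}$ and $\{4,5\}$. The models contain $\sy S^2_j$ for all $j<k$. Since $k$ is arbitrary and a proof uses only finitely many axioms, this also covers $\Zw$.
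\end{proof}

\subsection{The role of countable choice}
In contrast to Theorem \ref{wkl}, the equivalences for regulated functions in \cite[Theorems 3.3 and 3.8]{S} do need $\QFAC$. One model shows this for both.

\begin{thm}\label{nochoice}
There is an $\omega$-model of $\ACAo+\enum+\NIN$, satisfying all true second-order sentences, that contains a regulated $f:[0,1]\to[0,1]$ with $B_f=\emptyset$.
\end{thm}
\begin{proof}
Work in Setting I. We build an oracle $h$ with values in $\N$ in $\omega$ steps. At each step we have the following objects in $W$.
\begin{itemize}
\item A finite-to-one function $g$ from a countable subset of $[0,1]$ to $\N$. This is the part of $h$ defined so far.
\item Finite unions $U_m$ of rational open intervals, empty for all but finitely many $m$. They only grow during the construction.
\item Finitely many \emph{stocks}, as defined next.
\end{itemize}
An \emph{increment} is a finite-to-one function $t$ into $\N$, with countable domain disjoint from $\dom g$, such that $t^{-1}(m)\cap U_m=\emptyset$ for all $m$. We only ever enlarge $g$ by increments.

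A \emph{stock for $(\pi,n)$} is an uncountable Borel set of codes for pairs $(x,t)$, where $t$ is an increment and the run of $\pi$ on $x$ with oracle $g\cup t$ is defined and outputs $n$. Distinct members must have distinct $x$ and disjoint $\dom t$. Whenever $g$ is enlarged, we discard from each stock the countably many members whose domain meets the new points. What remains is again a stock.

Since $W$ is countable, we can interleave the following tasks so that each is carried out. Throughout, $m_0$ exceeds all $m$ with $U_m\ne\emptyset$.

\smallskip
(1) \emph{Given a countable $C\in W$}, extend $g$ to $C$, using distinct values $\ge m_0$.

\smallskip
(2) \emph{Given $z\in[0,1]$ and $m$}, add an interval around $z$ to $U_m$, as follows. In each stock, at most one member has $z\in\dom t$. For every other member, the finite set $t^{-1}(m)$ misses some rational interval around $z$. So one such interval works for uncountably many members. Take an interval that works in this way for each of the finitely many stocks, and discard the members for which it does not.

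\smallskip
(3) \emph{Given a program $\pi$ with outputs in $\N$}, let $r$ code $g$, $(U_m)$ and $\pi$, and put $R=R(r)$. Extend $g$ to $\bar g$ by setting $\bar g(d(j))=m_0+j$ for all $j\in J$ with $d(j)\notin\dom g$. For $n\ge1$, let $S_n$ consist of all $(x,t)$ such that:
\begin{itemize}
\item $x\notin R$, and $t$ is a non-empty increment for $g$, listed as a sequence;
\item $t$ agrees with $\bar g$ wherever both are defined;
\item the run of $\pi$ on $x$ with oracle $g\cup t$ is defined and outputs $n$.
\end{itemize}
By (D1), $S_n$ is $\Sigma^1_1(r)$. Now replace $g$ by $\bar g$.

If all $S_n$ are empty, then $\pi^h$ will vanish outside $R$. Indeed, by (1), any run with oracle $h$ is a run with some later approximation $g'$, and $g'$ minus the old $g$ is an increment for the latter that agrees with $\bar g$.

If some $S_n$ is non-empty, apply Lemma \ref{orth} with $y_0=x$, with the points of $\dom t$ as the other $y_i$, and with $L_j=\{y_j\}$. We obtain a Cantor set of pairs with distinct $x$ whose domains meet only inside $R$. Removing $R$ from these domains gives a stock for $(\pi,n)$, which we add to our list.

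\smallskip
(4) \emph{For each stock, infinitely often}, remove one member $(x,t)$ from it and replace $g$ by $g\cup t$. If the stock is for $(\pi,n)$, this makes $\pi^h$ take the value $n$ at infinitely many points.

\smallskip
By (1), $h$ is an oracle, so Lemma \ref{types} applies. By (3) and (4), every function $[0,1]\to\N$ in $\mathfrak M_h$ either vanishes outside an enumerable set or takes some non-zero value infinitely often. This gives $\enum$, and hence $\NIN$.

By (2), for each $m$, every point has a neighbourhood that meets $h^{-1}(m)$ in a finite set. So the positive function $f=2^{-h}$ has limit $0$ at every point. It is therefore regulated, and $B_f=\emptyset$ by $(*)$.
\end{proof}

\end{document}
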